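\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[section]{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}

\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Gm}{{\mathbb G}_{\rm m}}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wt}{\widetilde}
\newcommand{\bfa}{{\boldsymbol a}}
\newcommand{\bfb}{{\boldsymbol b}}
\newcommand{\bfc}{{\boldsymbol c}}
\newcommand{\bfe}{{\boldsymbol e}}
\newcommand{\bfx}{{\boldsymbol x}}
\newcommand{\bfy}{{\boldsymbol y}}
\newcommand{\bfF}{{\boldsymbol F}}
\newcommand{\bfP}{{\boldsymbol P}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
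\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\algsetup{linenodelimiter=.}

\begin{document}

\title[Sparse systems and coordinate projections]{Reduction of sparse
polynomial systems by coordinate projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amoroso, Leroux and Sombra proved, under the effective Zilber
conjecture, that the zero set of a sparse polynomial system can be
written as a union of complete intersections outside hypersurfaces, at
a cost quasi-linear in the logarithm of the degree. We give a short
proof of this theorem, in which their descent through torsion cosets is
replaced by the choice of a subset of the coordinates. The resulting
pieces are moreover disjoint and defined over the ground field.
\end{abstract}
\maketitle

\section{Introduction}

Fix a number field $K\subset\Qb$ and consider equations
\[
f_1=\dots=f_s=0
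\]
over $K$ with few terms and small coefficients, but possibly of very
large degree $d$. We would like to split their solution set into pieces,
each defined by exactly as many equations as its codimension. The new
equations should again have few terms and small coefficients, and the
number of bit operations (\emph{ops}) needed to find them should be
close to $\log(d)$, the length of the input.

In one variable, Filaseta, Granville and Schinzel \cite{FGS} computed at
this cost the gcd of two sparse polynomials over $\Z$, one of which has
no cyclotomic factor. Their main tool is a theorem of Bombieri and
Zannier \cite[Appendix]{Schinzel}. Three equations in two variables were
studied by Leroux \cite{Leroux}. Amoroso, Leroux and Sombra \cite{ALS}
then treated all univariate systems unconditionally, and all
multivariate systems under the following effective form of a conjecture
of Zilber \cite{Zilber}. Here $\Gm^N=(\Qb^\times)^N$, and a \emph{torsion
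coset} is a subtorus translated by a point of finite order.

\begin{conjecture}[Effective Zilber conjecture]\label{conj}
From an irreducible subvariety $Z\subset\Gm^N$ one can compute finitely
many torsion cosets of codimension $1$ with the following property. For
every torsion coset $B$, each irreducible component of $B\cap Z$ of
dimension greater than $\dim(B)-\codim(Z)$ lies in one of them.
\end{conjecture}

Effective proofs of the more general Zilber--Pink conjecture have
recently been announced, see \cite{OpenAI} and the introduction of
\cite{DO}. We have not examined them, and we keep
Conjecture~\ref{conj} as a hypothesis, as in \cite{ALS}.

\bigskip
Our purpose is to give a simpler proof of the main result of that
paper, \cite[Theorem~1.3]{ALS}, in the following form. The symbol
$V(\cdot)$ stands for a zero set in $\A^n=\Qb^n$, and $\wt O(\log(d))$
for a bound $O(\log(d)(\log\log(d))^{O(1)})$, where $d\ge3$.

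\begin{theorem}\label{thm:main}
Under Conjecture \ref{conj}, there is an algorithm which takes
$f_1,\dots,f_s\in K[x_1,\dots,x_n]$ and returns a finite list $\Gamma$ of
tuples $(p_1,\dots,p_r,q)$ of polynomials in $K[x_1,\dots,x_n]$ such that
\begin{equation}\label{eq:main}
V(f_1,\dots,f_s)=\bigsqcup_{(p_1,\dots,p_r,q)\in\Gamma}
V(p_1,\dots,p_r)\setminus V(q),
\end{equation}
and each set $V(p_1,\dots,p_r)\setminus V(q)$ is empty or of pure
codimension $r$.

Suppose that the $f_i$ have degree at most $d$, and that $n$, $s$ and
the heights and numbers of terms of the $f_i$ are at most $c$. Then the
output consists of $O(1)$ polynomials, of degree $d^{O(1)}$, of height
$O(1)$ and with $O(1)$ terms, and the algorithm uses $\wt O(\log(d))$
ops. All implied constants depend only on $K$ and $c$.
\end{theorem}

This is slightly stronger than the original statement, where the union
need not be disjoint and the coefficients lie in $K(\omega)$ for a root
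of unity $\omega$ of bounded order. As in that statement, empty pieces
are allowed. We do not address the problem of detecting them
\cite[Problem~1.5]{ALS}.

\bigskip
The outer frame of the proof is that of \cite{FGS,ALS}. Replacing each
monomial by a new variable presents the zeros in $\Gm^n$ as
$\varphi^{-1}(W)$, where the subvariety $W\subset\Gm^N$ depends only on
the coefficients and the homomorphism $\varphi$ only on the exponents.
One cuts $W$ into pieces without looking at $\varphi$, and pulls them
back. We also take from \cite{ALS} the removal of redundant binomials by
means of a lattice basis, and the passage from tori to affine space.

The difference lies in the cutting of $W$. The obstacle is that
Conjecture~\ref{conj} gives no information on a variety $X$ contained in
a proper torsion coset. In \cite{ALS} this is overcome by a branching
descent on $N$. One stratifies into complete intersections by generic
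linear combinations, intersects every stratum with every coset supplied
by the conjecture, identifies that coset with a smaller torus by
adjoining a root of unity and changing coordinates, and starts again.
The accumulated torsion points and automorphisms are carried through the
pull-back, whose dimension is controlled by a comparison of
multiplicative ranks.

We keep the torus, its coordinates and the field fixed. We apply the
conjecture to the coordinate projections of $X$, collect those of the
resulting multiplicative relations which hold on all of $X$, and choose
a set $I$ of coordinates complementary to them. None of the collected
relations involves only these coordinates, so the conjecture does give
information on the projection to $\Gm^I$. The equations of the piece
come from the same choice: they are the collected binomials, together
with one algebraic relation for each coordinate in $I$ outside a
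transcendence basis. Thus the descent, the generic linear combinations,
the changes of coordinates, the preimages of torsion cosets and the
multiplicative ranks are no longer needed. No result of \cite{ALS} is
used.

\section{Notation and auxiliary results}

\subsection{Integers and Laurent polynomials}

Elements of $K$ are encoded by their coordinates in a fixed $\Q$-basis,
written as reduced fractions. A Laurent polynomial
$\sum_{j}\alpha_j\bfx^{\bfa_j}$ is encoded by the list of its nonzero
terms, with exponents in binary. Its degree is the largest
$\ell^1$-norm of an exponent, and its height is the Weil height of
$(1:\alpha_1:\alpha_2:\cdots)$, which bounds the height of each
$\alpha_j$. By Northcott's theorem \cite[\S1.6]{BG}, $K$ has only
finitely many elements of height at most $c$.

\begin{lemma}\label{lem:basis}
From $m$ vectors in $\Z^n$ one can compute a basis of the group that
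they generate.

If $m$ and $n$ are bounded and the entries are $O(d)$, then the entries
of the basis are bounded by $d^{O(1)}$ and the cost is
$\wt O(\log(d))$ ops.
\end{lemma}

\begin{proof}
This is the usual row reduction. Suppose that two rows $\bfc,\bfc'$ have
nonzero entries $u,v$ in some column, and write
$g=\gcd(u,v)=\lambda u+\mu v$ with $|\lambda|,|\mu|\le\max(|u|,|v|)$.
Replacing these rows by $\lambda\bfc+\mu\bfc'$ and $(u\bfc'-v\bfc)/g$ is
a unimodular operation which turns $u,v$ into $g,0$. At most $mn$ such
operations give an echelon form up to the order of the rows, and its
nonzero rows are a basis. Each operation changes a bound $M$ for the
entries into $2M^2$, and costs $\wt O(\log(M))$ ops by fast integer
arithmetic and the fast extended Euclidean algorithm
\cite{vzGG,Schonhage}.
\end{proof}

\subsection{Subvarieties}\label{sec:subv}

From now on zero sets are taken in a torus, unless stated otherwise.
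Subvarieties may be reducible, $\Gm^0$ is a point, and
$\dim(\emptyset)=-\infty$. By Krull's height theorem, every irreducible
component of $V(p_1,\dots,p_r)\setminus V(q)$ has codimension at
most~$r$.

The \emph{$K$-components} of a subvariety defined over $K$ are the zero
sets of the minimal primes of its ideal in $K[\bfy^{\pm1}]$. A
$K$-component $X$ has a function field $K(X)$, of transcendence degree
$\dim(X)$. Over both $K$ and $\Qb$, classical algorithms test ideal
membership, eliminate variables and compute minimal primes
\cite{Seidenberg}. We need no bound for their cost.

For $I\subset\{1,\dots,N\}$ we write $\bfy_I=(y_i)_{i\in I}$ and denote
by $\pi_I\colon\Gm^N\to\Gm^I$ the projection $\bfy\mapsto\bfy_I$. We
regard $\Z^I$ as the subgroup of vectors of $\Z^N$ supported on~$I$, and
likewise for $\Q^I$.

\subsection{Algebraic subgroups}

We use the following facts, for which see \cite[\S3.2]{BG}. For
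$R\subset\Z^N$, the set
\[
H_R=V(\{\bfy^{\bfb}-1\mid\bfb\in R\})
\]
is an algebraic subgroup whose codimension is the dimension of the span
$\Q R$. The image of an algebraic subgroup under a homomorphism of tori
is an algebraic subgroup. The irreducible components of an algebraic
subgroup are torsion cosets, all of the same dimension. A torsion coset
of codimension $1$ is given by an equation $\bfy^{\bfc}=\xi$, with
$\bfc\ne0$ and $\xi$ a root of unity.

\section{Unlikely intersections in algebraic tori}

We assume Conjecture \ref{conj} in this section and the next. It enters
only through the following lemma.

\begin{lemma}\label{lem:zilber}
From a nonempty subvariety $Z\subset\Gm^m$ one can compute a finite set
$E(Z)\subset\Z^m\setminus\{0\}$ such that
\[
Z^\circ=\{\bfy\in Z\mid \bfy^{\bfb}\ne1\text{ for all }\bfb\in E(Z)\}
\]
satisfies
\[
\dim(D\cap\psi^{-1}(Z^\circ))\le\dim(D)-\codim(Z)
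\]
for all homomorphisms $\psi\colon\Gm^n\to\Gm^m$ and all algebraic
subgroups $D\subset\Gm^n$.
\end{lemma}

\begin{proof}
Apply the conjecture to each irreducible component of $Z$. For each
coset $\bfy^{\bfc}=\xi$ so obtained, put $k\bfc$ in $E(Z)$, where $k$ is
the order of $\xi$. Then $Z^\circ$ meets none of these cosets. Letting
$B$ run over the components of $\psi(D)$, we get
\[
\dim(\psi(D)\cap Z^\circ)\le\dim(\psi(D))-\codim(Z).
\]
The lemma follows, since every fiber of $D\to\psi(D)$ has dimension
$\dim(D)-\dim(\psi(D))$.
\end{proof}

\section{The reduction of multivariate systems}

\subsection{Splitting off one piece}

The following procedure finds a nonempty open subset of a variety $W$
whose preimages under all homomorphisms have controlled dimension.

\begin{algorithm}[H]
\caption{(An open piece)}\label{alg:piece}
\begin{algorithmic}[1]
\REQUIRE a nonempty subvariety $W\subset\Gm^N$ defined over $K$.
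\ENSURE a finite set $R\subset\Z^N$, a finite sequence $\bfF$ in
$K[\bfy]$, and $G\in K[\bfy^{\pm1}]$.
\STATE Choose a $K$-component $X$ of $W$, and for every
$I\subset\{1,\dots,N\}$ compute the closure $X_I$ of $\pi_I(X)$ and the
set $E(X_I)\subset\Z^I\setminus\{0\}$;
\STATE set $R\leftarrow\{\bfb\in\bigcup_I E(X_I)\mid\bfy^{\bfb}=1
\text{ on all of }X\}$;
\STATE\label{l:I} choose $I$ such that $\Q^N=\Q R\oplus\Q^I$;
\STATE choose a maximal $J\subset I$ such that $\bfy_J$ is algebraically
independent in $K(X)$;
\STATE for each $i\in I\setminus J$ choose a nonzero
$F_i\in K[\bfy_J,y_i]$ vanishing on $X$, and set
$\bfF\leftarrow(F_i)_{i\in I\setminus J}$ and
$W'\leftarrow H_R\cap V(\bfF)$;
\STATE\label{l:G} choose $G_0\in K[\bfy^{\pm1}]$ which is not
identically zero on $X$, but vanishes on all other $K$-components of $W$
and of $W'$;
\RETURN $R$, $\bfF$ and
$G\leftarrow G_0\prod_{\bfb\in E(X_I)}(\bfy^{\bfb}-1)$.
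\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:piece}
All steps of Algorithm \ref{alg:piece} can be carried out. If
$U=W\setminus V(G)$ and $l$ is the length of $\bfF$, then:
\begin{enumerate}
\item\label{i:eq} $U$ is nonempty and equals
$(H_R\cap V(\bfF))\setminus V(G)$;
\item\label{i:dim} $\dim(\varphi^{-1}(U))\le\dim(\varphi^{-1}(H_R))-l$
for every homomorphism $\varphi\colon\Gm^n\to\Gm^N$.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $I$ in line \ref{l:I} is found by completing a basis of $\Q R$
with standard basis vectors. The other steps before line \ref{l:G} only
require Lemma \ref{lem:zilber} and the algorithms recalled in
\S\ref{sec:subv}.

We claim that $X$ is a $K$-component of $W'$. By construction
$X\subset W'$, so $X$ lies in a $K$-component $X'$ of $W'$. The family
$\bfy_J$ is algebraically independent in $K(X')$, since a relation on
$X'$ would also hold on $X$. In this field, the equation $F_i=0$
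therefore makes $y_i$ algebraic over $K(\bfy_J)$ for $i\in I\setminus J$.
By line~\ref{l:I}, every standard basis vector has a positive multiple
in $\Z R+\Z^I$. Hence every coordinate has a positive power which agrees
on $H_R$ with a Laurent monomial in $\bfy_I$. Thus $K(X')$ is algebraic
over $K(\bfy_J)$, so that $\dim(X')=\#J\le\dim(X)$ and $X'=X$.

It follows that no other $K$-component of $W$ or $W'$ contains $X$. Each
of them thus has a defining polynomial which is not identically zero on
$X$, and the product of these polynomials serves as $G_0$.

The remaining factors of $G$ are not identically zero on $X$ either.
Indeed, if $\bfb\in E(X_I)$ and $\bfy^{\bfb}=1$ on $X$, then $\bfb$ is a
nonzero vector of $R\cap\Z^I$, contrary to line~\ref{l:I}. As the ideal
of $X$ over $K$ is prime, it does not contain $G$. By the choice of
$G_0$ we obtain
\[
W\setminus V(G)=W'\setminus V(G)=X\setminus V(G)\ne\emptyset,
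\]
which is \eqref{i:eq}.

Finally, $\bfy_J$ is a transcendence basis of $K(X_I)$, so $X_I$ has
codimension $\#I-\#J=l$ in $\Gm^I$. The definition of $G$ gives
$\pi_I(U)\subset X_I^\circ$. Hence \eqref{i:dim} follows from Lemma
\ref{lem:zilber} with $Z=X_I$, $\psi=\pi_I\circ\varphi$ and
$D=\varphi^{-1}(H_R)$.
\end{proof}

\begin{remark}
Although the proof does not use it, $\bfy_I$ is a maximal
multiplicatively independent family of coordinates on $X$. Indeed, a
relation $\bfy^{\bfb}=1$ with $\bfb\in\Z^I\setminus\{0\}$ would
contradict Lemma \ref{lem:zilber} for $Z=X_I$, $\psi$ the identity and
$D=H_{\{\bfb\}}$. So $l$ is the defect of $X$ in the sense of \cite{HP}.
Passing to independent coordinates is a familiar reduction in the study
of unlikely intersections, and describing a variety by one equation for
each dependent coordinate is the idea behind characteristic sets
\cite{Ritt}.
\end{remark}

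\subsection{The main procedure}

We now split off open pieces until nothing is left, and pull each of
them back.

\begin{algorithm}[H]
\caption{(Reduction of a system on a torus)}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE $f_1,\dots,f_s\in K[x_1^{\pm1},\dots,x_n^{\pm1}]$.
\ENSURE a finite list $\Gamma$ of tuples of Laurent polynomials over $K$.
\STATE List the exponents $\bfa_1,\dots,\bfa_N$ occurring in the input,
write $f_i=\sum_j\alpha_{i,j}\bfx^{\bfa_j}$, and let
$\varphi(\bfx)=(\bfx^{\bfa_1},\dots,\bfx^{\bfa_N})$;
\STATE set $W\leftarrow V(\sum_j\alpha_{1,j}y_j,\dots,
\sum_j\alpha_{s,j}y_j)\subset\Gm^N$ and $\Gamma\leftarrow\emptyset$;
\WHILE{$W\ne\emptyset$}
\STATE let $(R,\bfF,G)$ be the output of Algorithm \ref{alg:piece} for $W$;
\STATE\label{l:basis} compute a basis $\bfe_1,\dots,\bfe_t$ of the group
generated by the vectors $\sum_jb_j\bfa_j$, $\bfb\in R$;
\STATE\label{l:add} append $(\bfx^{\bfe_1}-1,\dots,\bfx^{\bfe_t}-1,\,
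\bfF\circ\varphi,\,G\circ\varphi)$ to $\Gamma$;
\STATE set $W\leftarrow W\cap V(G)$;
\ENDWHILE
\RETURN $\Gamma$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:torus}
Algorithm \ref{alg:main} terminates. It has all the properties stated in
Theorem \ref{thm:main}, with Laurent polynomials in place of polynomials
and $\Gm^n$ in place of~$\A^n$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:piece}\eqref{i:eq}, the successive values of
$W$ form a strictly decreasing chain of closed sets. So the loop ends,
and the sets $U=W\setminus V(G)$ partition the initial variety $W$. The
preimage of that variety under $\varphi$ is $V(f_1,\dots,f_s)$, which is
therefore the disjoint union of the sets $\varphi^{-1}(U)$.

In a given pass, $\varphi^{-1}(H_R)=V(\bfx^{\bfe_1}-1,\dots,
\bfx^{\bfe_t}-1)$ has dimension $n-t$. The tuple $(p_1,\dots,p_r,q)$ in
line \ref{l:add} has $r=t+l$, where $l$ is the length of $\bfF$.
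Proposition~\ref{prop:piece} gives
\[
\varphi^{-1}(U)=V(p_1,\dots,p_r)\setminus V(q)
\quad\text{and}\quad \dim(\varphi^{-1}(U))\le n-r.
\]
This proves \eqref{eq:main} and shows, by Krull's theorem, that every
irreducible component of $\varphi^{-1}(U)$ has codimension exactly $r$.

For the bounds, let all choices in Algorithm \ref{alg:piece} be made by
fixed deterministic rules. Then the computation of the successive
varieties $W$ and triples $(R,\bfF,G)$ depends only on the matrix
$(\alpha_{i,j})$. Since $s\le c$ and $N\le c^2$, Northcott's theorem
confines this matrix to a finite set determined by $K$ and $c$. This
computation thus takes $O(1)$ ops, there are $O(1)$ passes, and the
triples also belong to a finite set determined by $K$ and $c$.

Consequently $G\circ\varphi$ and the members of $\bfF\circ\varphi$ have
$O(1)$ terms and degree $O(d)$. Their coefficients are sums of $O(1)$
coefficients of $G$ or $\bfF$, so their height is $O(1)$. Listing the
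$\bfa_j$, substituting, and collecting terms with equal exponents costs
$O(\log(d))$ ops. Line \ref{l:basis} involves $O(1)$ vectors with entries
$O(d)$. By Lemma~\ref{lem:basis}, it costs $\wt O(\log(d))$ ops and
yields binomials of degree $d^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $S\subset\{1,\dots,n\}$, identify $\Gm^S$ with the set of points of
$\A^n$ whose nonzero coordinates are exactly those indexed by $S$. These
$2^n$ sets partition $\A^n$. The restriction of $f_i$ to $\Gm^S$ is
obtained by deleting terms, which increases neither degree nor height.

Run Algorithm \ref{alg:main} on each restricted system. In every
resulting tuple $(p_1,\dots,p_r,q)$, multiply each entry by the least
monomial that makes it a polynomial, multiply $q$ further by
$\prod_{i\in S}x_i$, and adjoin the variables $x_i$, $i\notin S$, to the
equations. The new tuple defines in $\A^n$ the set that the old one
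defined in $\Gm^S$. The codimension and the number of equations have both
grown by $n-\#S$, and the bounds of Theorem \ref{thm:torus} are
preserved since $n\le c$.
\end{proof}

\section{An example}

We run the algorithm in a case where the sets $E(X_I)$ can be found by
hand, with no conjecture. Take $K=\Q$, any
$\bfa_1,\dots,\bfa_4\in\Z^n$, and
\[
f_i=\bfx^{\bfa_i}+\bfx^{\bfa_{i+1}}-1,\qquad i=1,2,3.
\]
The constant term needs no variable, so we start from the line
$W\subset\Gm^4$ given by $y_1+y_2=1$, $y_3=y_1$, $y_4=y_2$. We write a
vector $\bfb$ as the monomial $\bfy^{\bfb}$.

In the first pass $X=W$. If $I$ contains $\{1,3\}$ or $\{2,4\}$, we put
$y_1/y_3$ or $y_2/y_4$, respectively, in $E(X_I)$, and $X_I^\circ$ is
empty. If $\#I\le1$, then $X_I=\Gm^I$ and we take $E(X_I)=\emptyset$. In
the remaining cases $X_I$ is a plane line $y_i+y_j=1$. The only torsion
cosets it contains are the two points $(\zeta,\zeta^{-1})$ with $\zeta$
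of order $6$, so we take $E(X_I)=\{y_iy_j\}$. Then
$R=\{y_1/y_3,\,y_2/y_4\}$, and we may choose
\[
I=\{1,2\},\quad J=\{1\},\quad \bfF=(y_1+y_2-1),\quad G=y_1y_2-1.
\]

In the second pass, $X=W$ consists of the two conjugate points
$(\zeta,\zeta^{-1},\zeta,\zeta^{-1})$. We put $y_i^6$ in $E(X_I)$ for
$i\in I$, and for $I=\{1,2,3,4\}$ we also include $y_1/y_3$, $y_2/y_4$
and $y_1y_2$. Now $H_R$ is cyclic of order $6$, the sets $I$ and $J$ and
the sequence $\bfF$ are empty, and $G=(y_1^2-1)(y_1^3-1)$ removes the
four unwanted points. The loop then ends.

Let $\bfP_1$ be the binomials attached to a basis of the group generated
by $\bfa_1-\bfa_3$ and $\bfa_2-\bfa_4$. Define $\bfP_2$ in the same way,
with the additional generators $\bfa_1+\bfa_2$ and $6\bfa_1$. The zero
set of the system in $\Gm^n$ is the disjoint union of
\[
V(\bfP_1,f_1)\setminus V(\bfx^{\bfa_1+\bfa_2}-1)
\quad\text{and}\quad
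V(\bfP_2)\setminus V\big((\bfx^{2\bfa_1}-1)(\bfx^{3\bfa_1}-1)\big).
\]
For every choice of exponents, each piece is empty or has codimension
equal to its number of equations. Although sixth roots of unity govern
the second piece, all coefficients are rational.

\end{document}
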